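\documentclass[aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Non-minimal coupling linear in the curvature:\\ electric black holes and solitons with a regular center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the couplings of the three-parameter non-minimal Einstein-Maxwell theory for which a static, spherically symmetric electric charge can have a center of bounded curvature. They are $q_1=\frac12(p-1)(p-2)q$, $q_2=-p(p-2)q$, $q_3=\frac12p(p-1)q$, with $p\geq4$ and $q\neq0$, the simplest case being $(3q,-8q,6q)$. For every such model with $q>0$ we then prove the existence of two kinds of asymptotically flat solutions with bounded curvature and complete causal geodesics. The first are extremal black holes, which exist for every sufficiently large charge. The second are solitons, which exist above an explicit value of the charge, for a range of masses that includes positive ones. Thus the conical singularity of the known electric solutions can be removed without leaving the theory. The electric field is unbounded at the center, and we show that this cannot be avoided.
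\end{abstract}
\pacs{04.40.Nr, 04.50.Kd, 04.70.Bw}
\maketitle

\section{Introduction}

The simplest way to let curvature act directly on the electromagnetic field is to add to the Einstein-Maxwell Lagrangian the terms that are linear in the curvature and quadratic in the Maxwell tensor. In the conventions of \cite{bl05,BBL}, with $\kappa=2G$, this gives
\begin{equation}
4\pi{\cal L}=\frac{R}{\kappa}+\frac12F_{ik}F^{ik}+\frac12\left(q_1RF_{ik}F^{ik}+2q_2R^{im}F_{ik}F_m{}^k+q_3R^{ikmn}F_{ik}F_{mn}\right).
\label{action}
\end{equation}
The constants $q_1,q_2,q_3$ are areas. Particular values arise from vacuum polarization \cite{DH}, and from the demand that the field equations be of second order, which gives the Gauss-Bonnet model \cite{Horn,MHS}.

Balakin, Bochkarev and Lemos \cite{BBL} asked whether this theory has electrically charged solutions that are non-singular in the sense of Bardeen \cite{Bardeen}. In two models they found black holes and a soliton whose electric field and metric functions are finite at the center. The center is conical, however, and the curvature diverges there. A third model gave further singular centers, as well as wormholes, which have no center \cite{BLZ10}; see also \cite{BZ15}.

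Regular centers have been obtained by changing the problem. For a magnetic charge, the couplings $(-q,4q,-6q)$ cancel the most singular terms of the field equations and give regular metrics \cite{BZ07,BLZ16}. For an electric charge, one can use couplings non-linear in the curvature \cite{Sert,CM}. In particular, Cano and Murcia \cite{CM} regularized both the metric and the electric field, for any mass and charge, with an infinite tower of such terms. For the theory (\ref{action}) itself, recent results are negative. Bokuli\'c et al.\ \cite{Bok} excluded regular electric centers for the $RF^2$ coupling, under additional smoothness assumptions. They argued that the same holds more widely, except possibly for special couplings. To our knowledge, no electric solution of (\ref{action}) with a regular center has been found.

Here we construct such solutions. We consider static, spherically symmetric, purely electric fields with charge $Q\neq0$, and establish three results.

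{\it (1) A center of bounded curvature is possible if and only if}
\begin{equation}
q_1=\tfrac12(p-1)(p-2)\,q,\quad q_2=-p(p-2)\,q,\quad q_3=\tfrac12p(p-1)\,q,\qquad p\geq4,\quad q\neq0 .
\label{family}
\end{equation}
No expansion at the center is assumed. We call these the regular models.

{\it (2) Every regular model with $q>0$ has an asymptotically flat extremal black hole with a regular center, for each sufficiently large $|Q|$.}

{\it (3) Every regular model with $q>0$ has asymptotically flat solitons with a regular center, for each $|Q|$ above an explicit bound and each mass below some $M_0>0$.}

As in \cite{BBL}, a soliton is a solution without horizons. As in \cite{BBL,CM}, the center carries the charge, and the field equations are imposed at $r>0$. The proofs are analytical. They use shooting arguments of the general kind developed for the Einstein-Yang-Mills equations \cite{SWYM,BFM}.

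The plan is the following. In Section \ref{sec:eq} we set up the equations and prove result (1). In Section \ref{sec:sol} we study the regular models. Subsection \ref{basics} introduces the basic quantities, and subsection \ref{inward} gives a criterion for a family of solutions to contain a regular one. We apply it to black holes in subsection \ref{bh} and to solitons in subsection \ref{sol}, and summarize in subsection \ref{sum}. Section \ref{conc} contains the conclusions.

\section{Static electric fields: equations, and reduction of the couplings by regularity of the center}
\label{sec:eq}

\subsection{The three-parameter model: key equations}

We write the line element as
\begin{equation}
ds^2=B\,dt^2-\frac{d\rho^2}{B}-r^2(d\theta^2+\sin^2\theta\,d\varphi^2),
\end{equation}
where $B$, $r$ and the radial electric field $E$ depend on $\rho$. A dot denotes $d/d\rho$, and a subscript $\tau$ denotes the derivative with respect to $\tau=\ln r$. The Schwarzschild-coordinate functions of \cite{BBL} are $N=B\dot r^2$ and $\sigma=1/\dot r$. We also use
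\begin{equation}
X=r\,(B\dot r)^{\cdot},\qquad h=r\dot r\dot B=2X-N_\tau .
\end{equation}
The Kretschmann scalar is the sum of squares
\begin{equation}
R_{ikmn}R^{ikmn}=\ddot B^2+\frac{2N_\tau^2+2h^2+4(N-1)^2}{r^4}.
\label{Kr}
\end{equation}

Put $q=q_1+q_2+q_3$, $\hat q=2q_1+q_2$ and $W=\kappa E^2$. After integrations by parts, and at fixed charge, the action reduces to that of the Lagrangian
\begin{equation}
L=\dot B\dot\Phi+2B\left\{[1-(q_1+q_2)W]\dot r^2-\hat q\,r\dot r\dot W\right\}+U,
\label{L}
\end{equation}
where
\begin{equation}
\Phi=r^2(1-qW),\qquad U=2-2q_1W+r^2W-2\kappa QE .
\end{equation}
The freedom to reparametrize $\rho$ imposes that the conserved energy of $L$ be zero. Variation of $E$ gives the Gauss law
\begin{equation}
r^2E\,\varepsilon=Q,\qquad \varepsilon=1+q\ddot B+\frac{2\hat qX+2q_1(N-1)}{r^2}.
\label{Gauss}
\end{equation}
Variation of $B$ and the zero-energy condition give
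\begin{equation}
\ddot\Phi=2[1-(q_1+q_2)W]\dot r^2-2\hat q\,r\dot r\dot W,\qquad (B\dot\Phi)^{\cdot}=U .
\label{grav}
\end{equation}
With $r$ as the coordinate, Eqs.~(\ref{Gauss})-(\ref{grav}) are equivalent to the key equations of \cite{BBL,BLZ10}.

\subsection{Regular center: the relations between the couplings}
\label{nec}

Suppose that (\ref{Kr}) is bounded as $r\to0$. Then $N-1$, $h$, $X$ and $\beta\equiv\sigma_\tau/\sigma=(X-N_\tau)/N$ are $O(r^2)$, and $\varepsilon$ is bounded. By (\ref{Gauss}),
\begin{equation}
W\geq {\rm const}\cdot r^{-4}.
\label{lower}
\end{equation}
Here and below, const denotes a positive constant. So a finite central electric field, which was required in \cite{BBL}, forces a curvature singularity in every model.

Define $P=-W_\tau/W$. The first equation in (\ref{grav}) and the zero-energy condition, divided by $W$, become
\begin{align}
qP_\tau&=q(P^2-3P)+2\hat qP+2q_3+\beta\,(qP-2q+2/W),\label{Ric}\\
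(2\hat qN+qh)P&=2(q_1+q_2)N-2q_1+2qh+r^2(1-2\varepsilon)+\frac{2(1-N-h)}{W}=2q_2+O(r^2).\label{alg}
\end{align}
There are two cases.

\medskip\noindent{\it (i) $\hat q\neq0$:}
Equation (\ref{alg}) gives $P=p+O(r^2)$, with $p=q_2/\hat q$. Hence $W$ is of order $r^{-p}$, and (\ref{lower}) requires $p\geq4$. The right-hand side of (\ref{Ric}) has a limit, which must vanish because $P$ converges. Since $q_1=\frac12(1-p)\hat q$ and $q_3=q-\frac12(1+p)\hat q$, this limit is $(p-1)[(p-2)q+\hat q]$. Therefore $\hat q=-(p-2)q$, which gives (\ref{family}).

\medskip\noindent{\it (ii) $\hat q=0$:}
If $q=0$, Eq.~(\ref{alg}) gives $q_2=0$. All the couplings then vanish, and the solution is the singular Reissner-Nordstr\"om one. If $q\neq0$, Eq.~(\ref{Ric}) gives $P_\tau\geq P^2/2$ for large $|P|$. As $\tau$ decreases, large positive values of $P$ decrease, while large negative values would blow up at finite $\tau$. So $P$ is bounded, and (\ref{alg}) gives $q_2=q_1=0$. Then $P_\tau=(P-1)(P-2)+O(r^2)$, whence $\limsup P\leq2$ as $\tau\to-\infty$. This contradicts (\ref{lower}).

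\medskip
The relations (\ref{family}) are thus necessary. They exclude each of the three couplings taken alone, the model of \cite{DH}, and all the models solved in \cite{BBL,BLZ10}. For $p=4$ they read $10q_1+6q_2+3q_3=4q_1+3q_2+2q_3=0$. These two combinations appear in \cite{BLZ10} as the coefficients of the leading non-minimal corrections to the metric at infinity.

\subsection{The regular models}

\subsubsection{Key equations}

From now on we assume (\ref{family}), and put
\begin{gather}
\nu=p-2,\qquad n=p(p-1),\qquad b=(p-1)(p-2),\qquad c=(p-2)(p-3),\\
w=qW,\qquad \xi=r^2/q,\qquad m=\xi\varepsilon,\qquad g=4p-6+cw=n-c(1-w).
\end{gather}
Then $m^2w=\kappa Q^2/q$, $\Phi=r^2(1-w)$, and
\begin{equation}
L=\dot B\dot\Phi+B\left(g\dot r^2-2\nu\dot\Phi\,\dot r/r\right)+U,\qquad U=2-bw+\xi w-2mw .
\label{L2}
\end{equation}
Let $\partial$ denote $r\,\partial/\partial r$ at fixed $\Phi$. One has $\partial U=2\xi-2(1-w)(b+m)$. Define
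\begin{equation}
V=\tfrac12\partial U+\nu U=\xi(1+\nu w)-m[1+(2\nu-1)w]-c[1+(p-1)w],
\label{V}
\end{equation}
and
\begin{equation}
H=B\dot\Phi,\qquad J=gBr\dot r,\qquad S=r^{2\nu}\dot\Phi .
\end{equation}
Equations (\ref{Gauss})-(\ref{grav}), and the variation of $r$ at fixed $\Phi$, give
\begin{equation}
\dot H=U,\qquad \dot J=nN+V,\qquad \dot S=gr^{2\nu}\dot r^2,\qquad r^2\ddot B=m-\xi+2\nu X-b(N-1).
\label{key}
\end{equation}
The kinetic form of (\ref{L2}) is non-degenerate when $Bg\neq0$. For $q>0$ the equations are therefore regular and analytic wherever $B$, $r$ and $w$ are positive, even if $H$, $J$ or $\Phi$ vanishes.

Where $\dot r\neq0$, put $\Delta=\Phi_\tau/r^2=2+(P-2)w$. The equations for $J$ and $H$, and the zero-energy condition, take the form
\begin{align}
gX&=cN(\Delta-1+w)+V,\label{Xeq}\\
NwP_\tau&=U-(X+N)\Delta+NwP(P-2),\label{Peq}\\
N_\tau&=2X-2\nu N+(gN-U)/\Delta .\label{Neq}
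\end{align}
These contain the Euler-Lagrange equations for $B$ and $r$. For $\Delta\neq0$ the one for $\Phi$ follows by differentiating the energy. So (\ref{Xeq})-(\ref{Neq}) is a complete system.

\subsubsection{Existence of regular centers}
\label{local}

Supplement (\ref{Xeq})-(\ref{Neq}) by $\xi_\tau=2\xi$, $m_\tau=Pm/2$ and $(1/w)_\tau=P/w$. The result is an autonomous system for $(\xi,m,1/w,P,N)$, analytic near the point $(0,0,0,p,1)$. At $\xi=m=1/w=0$ it reduces to $X=N(P-1)-(p-1)$ and
\begin{equation}
NP_\tau=(p-1)(P-p),\qquad N_\tau=2X-2\nu N+\frac{cN+b}{P-2}.
\label{limit}
\end{equation}
That point is thus an equilibrium, with $X=h=0$, and its eigenvalues are
\begin{equation}
2,\quad p/2,\quad p,\quad p-1,\quad p-1 .
\end{equation}
All are at least $2$, and the eigenvalue $2$ has no Jordan block. Hence every nearby solution tends to the equilibrium as $r\to0$. Its deviation is a constant vector times $r^2$, plus a remainder that is $o(r^2)$ together with its $\tau$-derivatives. Using $(\ln B)_\tau=h/N$ we get
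\begin{equation}
N=1+N_2r^2+o(r^2),\qquad B=B_0+B_2r^2+o(r^2),\qquad |E|\sim {\rm const}\cdot r^{-p/2},
\label{center}
\end{equation}
with $B_0>0$, and these expansions can be differentiated twice. The metric is therefore $C^2$ at the center in Cartesian coordinates. This is what we call a regular center.

Any $Q\neq0$ and either sign of $q$ can be realized, by taking $|w|$ large and $m^2=\kappa Q^2/(qw)$. This completes the proof of result (1).

\section{Solutions of the regular models}
\label{sec:sol}

\subsection{Basic quantities and variables}
\label{basics}

We now take $q>0$ and use $\sqrt q$ as the unit of length. We choose $E$ with the sign of $Q$, so that
\begin{equation}
\xi=r^2,\qquad m=\frac{\lambda}{\sqrt w},\qquad \varepsilon=\frac{\lambda}{r^2\sqrt w},\qquad \lambda\equiv\sqrt{\frac{\kappa Q^2}{q}} .
\end{equation}
Thus $U$ and $V$ are functions of $\xi$ and $w$. We call a solution asymptotically flat with mass $M$ if, as $r\to\infty$, both $B$ and $N$ are $1-2GM/r+o(1/r)$, $r^2E\to Q$, and the curvature (\ref{Kr}) tends to zero. The symmetry $(\rho,B)\to(\alpha\rho,\alpha^2B)$ is used to normalize $B$.

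\subsubsection{The mass function}

Following the idea of building a radial charge from a scale transformation \cite{BT}, we define
\begin{equation}
{\cal M}=\Phi\dot B-2\nu\Phi B\dot r/r+J-(p-1)H=\Phi\dot B+(p-1)B\,(r^2\dot w+pwr\dot r).
\label{M}
\end{equation}
Differentiate the first form, using (\ref{key}) and the zero-energy condition $\dot B\dot\Phi=U-gN+2\nu H\dot r/r$. The terms in $X$, $N$ and $H$ cancel, and one finds
\begin{equation}
\dot{\cal M}=r^2w>0 .
\label{Mdot}
\end{equation}
Eliminating $\dot B$ from the zero-energy condition gives
\begin{equation}
\Phi U=\dot\Phi\,{\cal M}+B\left[(p-1)\dot\Phi^2-gr\dot r\dot\Phi+g\Phi\dot r^2\right].
\label{quad}
\end{equation}
For $w<1$, Eq.~(\ref{M}) can also be written as
\begin{equation}
\left\{\ln\left[B(1-w)^{1-p}\right]\right\}^{\cdot}=\frac{\cal M}{B\Phi}-\frac{nw\dot r}{(1-w)r}.
\label{lnB}
\end{equation}

We need three more consequences of (\ref{key}). With $\Gamma=\exp(-n\int d\tau/g)$,
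\begin{equation}
(\Gamma J)^{\cdot}=\Gamma V,\qquad (\ln S)_\tau=J/H=g/\Delta .
\label{GJ}
\end{equation}
Also, $Br^2\dot w=2(1-w)J/g-H$, so that
\begin{equation}
gBr^2\ddot w=2(1-w)(nN+V)-gU\qquad{\rm wherever}\quad\dot w=0 .
\label{wdd}
\end{equation}

\subsubsection{The critical point}

The equations $U=V=0$ are equivalent to
\begin{equation}
\lambda=\frac{2-bw^2}{\sqrt w\,(1+w)},\qquad \xi=\frac{(1-w)(2+bw)}{w(1+w)} .
\label{crit}
\end{equation}
The first expression decreases from $\infty$ to $0$ on $0<w<\sqrt{2/b}$. So there is a unique solution $(\xi_h,w_h)$, with $\xi_h=r_h^2$, which we call the critical point.

The function $V$ increases with $\xi$, and on the curve $V=0$,
\begin{equation}
(1+\nu w)V_w=\frac{\lambda}{2w^{3/2}}\left[1+(p-1)w+\nu(2\nu-1)w^2\right]-c .
\end{equation}
We assume from now on that
\begin{equation}
\lambda>\lambda_p\equiv\max_{0<w\leq1}\frac{2c\,w^{3/2}}{1+(p-1)w+\nu(2\nu-1)w^2}.
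\label{lp}
\end{equation}
For instance, $\lambda_4=2/5$. Then $V_w>0$ on the curve $V=0$ for $w\leq1$, so along this curve $\xi$ decreases with $w$. Moreover, $U$ increases with $\xi$, and $U_w(\xi_h,w)=\xi_h-b-m<0$ for $w\leq w_h$. It follows that
\begin{equation}
r>r_h,\quad w<1,\quad V<0\qquad\Longrightarrow\qquad w<w_h,\quad U>0 .
\label{wedge}
\end{equation}

\subsubsection{End points}
\label{ends}

Follow a solution with $H>0$ and $J>0$, in either direction, up to a value $\rho_*$. Suppose that $r$ and $w$ tend to finite positive limits. Then $U$, $V$ and $\Gamma^{\pm1}$ are bounded, so $H$ and $J$ are $O(1+|\rho|)$.

Since $N\Delta=H\dot r/r$ and $N=J\dot r/(gr)$, Eq.~(\ref{Xeq}) gives $|X|+N\leq{\rm const}\,[1+(H+J)\dot r]$, where $\dot r$ is integrable. The last equation in (\ref{key}) then yields $B=O(1+\rho^2)$. If $\rho_*$ is finite, $B$, $\dot B$, $H$ and $J$ all have limits. Finally, $H/B$ and $J/B$ are integrable, because $\Phi$ and $r$ converge. We draw two conclusions.

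\medskip\noindent{\it (a) If $\rho_*$ is finite, either $B(\rho_*)>0$ and the solution continues, or $B=H=J=0$ at $\rho_*$.} Indeed, if $B$ vanishes then $B=O(|\rho-\rho_*|)$, and integrability forces $H$ and $J$ to vanish.

\medskip\noindent{\it (b) If $\rho_*$ is infinite, the limit is the critical point.} Otherwise $|H|$ or $|J|$ would grow linearly, which again contradicts integrability.

\subsection{The dynamical system followed inward}
\label{inward}

\subsubsection{The core}
\label{core}

We first show that {\it a solution with $w=1$, $H>0$ and $J>0$ at a point where $r^2<2$ has a regular center.}

For $w\geq1$ and $r^2<2$ we have $U<-2$ and $V\leq-(2-r^2)(1+\nu w)$. So $H$ and $\Gamma J$ increase inward and stay positive. Then $r$ and $\Phi$ decrease, and $w=1+|\Phi|/r^2$ stays above $1$.

Put $\chi=\Delta/w=P-2+2/w>0$. Equations (\ref{Xeq})-(\ref{Peq}) give
\begin{equation}
NP_\tau=\frac Uw-\frac{V\chi}{g}+N\left\{\frac{[(4p-6)P-n]\chi}{g}-\frac{2P}{w}\right\}.
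\end{equation}
Here $U/w$ is bounded, $-V/g\geq{\rm const}$ and $g\leq nw$. Hence $P_\tau>0$ for large $P$, and $P$ stays bounded inward. In particular, $w$ is bounded as long as $r$ stays away from zero. Conclusions (a) and (b) then show that the solution reaches $r\to0$.

In this limit $1/w=O(r^2)$ and $m=O(r)$. Since $U<0$ and $g>cw$, Eq.~(\ref{Neq}) gives
\begin{equation}
N_\tau\geq N\left[2\chi+c/\chi-2(p-3)+O(r)\right]-{\rm const}.
\end{equation}
For small $r$ the bracket has a positive lower bound, because $2\chi+c/\chi>2\sqrt2\,(p-3)$. So $N$ is bounded inward. Then $NP_\tau=(p-1)(P-p)+O(r)$, which gives $P\to p$. In turn $N_\tau=(p-1)(N-1)+o(1)$, which gives $N\to1$. The solution tends to the equilibrium of subsection \ref{local}, as claimed.

\subsubsection{The four types of solution}

Let ${\cal G}$ be the region $B,H,J>0$, $0<w<1$. We call zero-energy data in ${\cal G}$ admissible if ${\cal M}<0$ and
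\begin{equation}
V<0\quad{\rm or}\quad\dot w<0 .
\label{alt}
\end{equation}
We follow such data inward for as long as they stay in ${\cal G}$. By (\ref{Mdot}), ${\cal M}$ stays below a negative constant.

\medskip\noindent{\it (A) Condition (\ref{alt}) persists, including at a regular exit point:}
Suppose not, and take the first point where $V\geq0$ and $\dot w\geq0$. There $\dot r\geq0$. The quantities $\dot r$, $\dot w$ and $V$ cannot all vanish. If they did, zero energy would give $U=0$, and by uniqueness $r$ and $w$ would be constant.

If $V=0$ at this point, then $\dot V>0$, because $V_\xi>0$ and $V_w>0$. If $\dot w=0$, then $w<1$, since for $w=1$ Eq.~(\ref{M}) would give ${\cal M}\geq0$. Inserting $\dot\Phi=2(1-w)r\dot r$ in (\ref{quad}) we get $U\leq N[2(1-w)-nw]$. As $g\leq n$, Eq.~(\ref{wdd}) yields
\begin{equation}
gBr^2\ddot w\geq2(1-w)V+gnwN>0 .
\end{equation}
In all cases $V$ and $\dot w$ are both positive at slightly larger $\rho$, a contradiction.

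\medskip\noindent{\it (B) There is no horizon and no infinite throat:}
In ${\cal G}$ both $r$ and $\Phi$ are monotonic. Suppose that $r$ and $w$ tend to positive limits. The second alternative in (a) would give ${\cal M}=\Phi\dot B\geq0$ at $\rho_*$, so it does not occur.

Suppose next that $\rho_*=-\infty$. By (b), $w\to w_h$ and $r>r_h$. The monotonic function $S$ tends to zero, because $\Phi$ is bounded. So $J/H$ is unbounded, by (\ref{GJ}). Near the limit, once $\Gamma J/H$ exceeds a fixed large value, one has $\dot w>0$. Then $V<0$ by (\ref{alt}), and $w<w_h$, $U>0$ by (\ref{wedge}). These signs make $\Gamma J/H$ increase further inward. Thus $w$ keeps decreasing while below $w_h$, which contradicts $w\to w_h$.

\medskip\noindent{\it (C) The possible endings:}
Four possibilities remain.
\begin{itemize}
\item Type I: the solution reaches $w=1$ or $J=0$ at a regular point.
\item Type II: it reaches $H=0$ at a regular point, with $J>0$ and $w<1$.
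\item Type III: $w\to0$ at a positive radius. This happens at finite $\rho$, since $\dot H=U\to2$ and $H>0$.
\item Type IV: $r\to0$ within ${\cal G}$.
\end{itemize}

At an exit of type I one has $\dot w<0$, and hence $H>0$. For $w=1$ this follows from (\ref{M}) and ${\cal M}<0$. For $J=0$ it follows from $V=\dot J\geq0$ and (\ref{alt}). In the latter case $V=0$ is impossible, for then $\ddot J=V_w\dot w<0$ and $J$ would be negative on both sides. So exits of type I are transversal. Exits of type II are transversal too, since $\dot S>0$. Both types are therefore stable under small changes of the data.

\subsubsection{The shooting argument}
\label{shoot}

Consider a continuous family of admissible data, parametrized by a closed interval. Suppose that it contains a member of type I and a member of another type. We claim that some member of type I exits at $r^2<2$.

Assume the contrary. The members of type I form an open set, so a sequence of them converges to a member that is not of type I. This limit is not of type II, which is also open. It is not of type IV, because then nearby members would reach $r^2<2$ within ${\cal G}$. So it is of type III.

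On the limit solution $H$ is bounded, and we can choose a point $\rho_1$ where $\dot w>0$ and $w$ is as small as we wish. A nearby member of type I has the same properties at $\rho_1$, but it ends with $\dot w<0$. Further in, it therefore has a first point with $\dot w=0$, and there $\ddot w\geq0$ and $w\leq w(\rho_1)$. At this point
\begin{equation}
N=\frac{HS}{4(1-w)^2r^{2\nu+2}} .
\end{equation}
This is bounded independently of $\rho_1$. Indeed, $r^2\geq2$, $S$ decreases inward, and so does $H$ while $w$ is small. On the other hand, $V\to-\infty$ and $U\to2$ as $w\to0$. Equation (\ref{wdd}) then gives $\ddot w<0$, a contradiction.

Since $V<0$ for $r^2<2$, an exit there must occur at $w=1$, with $H>0$ and $J>0$. Subsection \ref{core} applies, and its hypothesis is an open condition. We have proved the following criterion.

\medskip
{\it A continuous family of admissible data that contains a member of type I and a member of another type contains a solution with a regular center. All sufficiently close zero-energy data also give a regular center.}

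\subsection{Regular black holes}
\label{bh}

In this subsection $p$ is fixed and $\lambda$ is large. By (\ref{crit}), $w_h\simeq4/\lambda^2$, $\xi_h\simeq\lambda^2/2$, and $\varepsilon\simeq1$ at the critical point.

\subsubsection{The horizon}

Put $B=\rho^2\phi$ and $D=\rho\,d/d\rho$. For both signs of $\rho$, Eqs.~(\ref{key}) become the autonomous system
\begin{gather}
(D+1)(\phi D\Phi)=U,\qquad (D+1)(g\phi\,rDr)=n\phi(Dr)^2+V,\\
r^2(D+1)(D+2)\phi=m-\xi+2\nu r(D+1)(\phi Dr)-b\left[\phi(Dr)^2-1\right].
\end{gather}
It has an equilibrium at the critical point, with $\phi_h=w_h/[2(1-w_h)]$. The linearization is triangular in $(\Phi,\ln r,\phi)$, and its first two equations are
\begin{equation}
[D(D+1)-2]\,\delta\Phi=0,\qquad [D(D+1)-k(k+1)]\,\delta\ln r=-\frac{V_w}{g\phi\,\xi^2}\,\delta\Phi ,
\label{lin}
\end{equation}
where, at the critical point,
\begin{equation}
k(k+1)=\frac{\partial V}{g\phi\,\xi}=\frac{4\xi+(1-w)^2m/w}{g\phi\,\xi},\qquad k\simeq\frac{\lambda^2}{4\sqrt{2p-3}} .
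\label{k}
\end{equation}
The eigenvalues are $1,-2,k,-1-k,-1,-2$. We take $\lambda$ so large that $k>2$. The unstable manifold is two-dimensional and analytic. The energy vanishes on it, because it is conserved and tends to zero as $\rho\to0$.

By the Poincar\'e-Dulac theorem \cite{Arnold}, an analytic planar node with eigenvalues $1$ and $k>1$ has analytic coordinates in which $Dy_1=y_1$ and $Dy_2=ky_2+c_0y_1^k$. Here $c_0=0$ unless $k$ is an integer. By (\ref{lin}) we can normalize them so that
\begin{equation}
\Phi-\Phi_h=y_1+O(|y|^2),\qquad \ln(r/r_h)=c_1y_1+y_2+O(|y|^2),\qquad c_1>0 .
\end{equation}
We take the solutions
\begin{equation}
y_1=\rho,\qquad y_2=C_\pm|\rho|^k+c_0\rho^k\ln|\rho|,\qquad \pm\rho>0 .
\label{hor}
\end{equation}
For arbitrary $C_+$ and $C_-$, the functions $r$, $E$ and $\phi$ are of class $C^j$ across $\rho=0$, for every integer $j<k$. With the advanced time $v=t+\int d\rho/B$, the radial part of the metric is $B\,dv^2-2\,dv\,d\rho$. So $\rho=0$ is a degenerate horizon, across which the fields are at least $C^2$ and the equations hold. Finite differentiability is a familiar feature of extremal horizons \cite{HKS}.

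The constants $C_\pm$ can now be chosen independently. For large $|C_\pm|$, in the range $|C_\pm||\rho|^{k-1}\leq c_1$, one has
\begin{equation}
\dot\Phi=1+O(\rho),\qquad \dot r/r=c_1\pm kC_\pm|\rho|^{k-1}+O(\rho).
\label{near}
\end{equation}
Hence $J$ vanishes close to the horizon, with $H>0$, if $C_-$ is large and positive, or if $C_+$ is large and negative.

\subsubsection{The interior}

Let $C_-$ range over a closed interval, and take data at a small negative $\rho$. These data lie in ${\cal G}$. They have ${\cal M}<0$, by (\ref{Mdot}) and ${\cal M}(0)=0$. They also have $V\simeq2g\phi\,\xi c_1\rho<0$. So they are admissible. By (\ref{near}), large positive $C_-$ gives type I.

Now consider the orbit $y_1=0$, $y_2<0$, with $\rho<0$. On it $S\to0$ at the horizon and $\dot S>0$, so $H<0$. Fix a small $\delta>0$. As $C_-\to-\infty$, the orbit (\ref{hor}) reaches $y_2=-\delta$ with $y_1\to0$, and hence with $H<0$. Along the way $D\ln r=c_1y_1+ky_2+O(|y|^2)$ is negative, so $J>0$. Thus large negative $C_-$ gives type II.

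By subsection \ref{shoot}, some value of $C_-$ gives a regular center.

\subsubsection{The exterior}

We follow the solution outward in the band
\begin{equation}
J>0,\qquad 2/3<\varepsilon<3/2 .
\label{band}
\end{equation}
There $r>r_h$, so $w=O(\lambda^{-2})$ and $r^2w=O(1)$. These and the following estimates are uniform in $\lambda$. Also $U<2$, and $\dot\Phi>0$, ${\cal M}>0$ by monotonicity.

For small $w$ the quadratic form in (\ref{quad}) is positive definite, because $g\simeq4p-6<4(p-1)$. It follows that $U>0$, and that $N$ and $H\dot r/r$ are $O(1)$. Define
\begin{equation}
\Pi=\frac{B}{r^2}\,(r^4w)^{\cdot}=\frac{2(1+w)}{g}J-H .
\end{equation}
Since $r^4w=\lambda^2/\varepsilon^2$, $\Pi$ has the sign of $-\dot\varepsilon$. We have $V=r^2(1-\varepsilon)+O(1)$ and $J\dot w=g[2(1-w)N-H\dot r/r]=O(1)$. Therefore
\begin{equation}
\dot\Pi=\frac{2(1+w)}{g}\,r^2(1-\varepsilon)+O(1).
\label{Pi}
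\end{equation}

\medskip\noindent{\it (A) Exits from the band:}
For large $\lambda$, Eq.~(\ref{Pi}) forbids $\varepsilon$ to touch $2/3$ or $3/2$ tangentially from inside. At a first zero of $J$ one has $\Pi=-H<0$ and $\dot w<0$. This zero is simple, since $V=0$ would give $\ddot J<0$ as before. So all exits are transversal and have $\Pi\neq0$. The values of $C_+$ that exit with $\Pi<0$, and those that exit with $\Pi>0$, form two disjoint open sets. By (\ref{near}), the first set contains all large negative $C_+$.

It does not contain large positive $C_+$. Such a solution acquires $w>w_h$ and $\dot w>0$ near the horizon, while $J>0$. The function $T=2(1-w)V-gU$ vanishes at the critical point, and in the band
\begin{equation}
T_\xi=2+O(w)>0,\qquad T_w=m/w+O(\xi)>0 .
\end{equation}
So $T>0$ for $\xi>\xi_h$ and $w>w_h$. By (\ref{wdd}), $w$ then has no maximum. It keeps increasing, and $\Pi$ stays positive.

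Since the real line is connected, some $C_+$ belongs to neither set. The corresponding solution stays in the band. On it $H$ increases and $r>r_h$, so (a) and (b) of subsection \ref{ends} show that $r\to\infty$.

\medskip\noindent{\it (B) The metric at infinity:}
Using $1/\Delta\geq1-\Delta/4$ and $\Delta=2(1-w)-w_\tau$ in (\ref{GJ}), we get
\begin{equation}
(\ln S)_\tau\geq2\nu+1+gw_\tau/4 .
\end{equation}
The last term has a bounded integral. So $\dot\Phi\geq{\rm const}\cdot r$, and hence $\dot\Phi\geq{\rm const}\cdot\rho$. Since $H\leq2\rho$, the function $B=H/\dot\Phi$ is bounded. In (\ref{lnB}) the first term is positive and the second is integrable. Thus $B$ has a positive limit, which we normalize to $1$.

Then $\dot\Phi=O(\rho)$, so $\rho\to\infty$. From $U\to2$ we get $H\sim2\rho$ and $r\sim\rho$. Next, $U-2$ and $\dot{\cal M}$ are $O(\rho^{-2})$. So $H-2\rho$ converges, and ${\cal M}$ tends to a positive limit $2GM$. Equation (\ref{lnB}) and $\dot\Phi=H/B$ now give
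\begin{equation}
B=1-\frac{2GM}{r}+o(1/r),\qquad \frac{\dot\Phi}{2r}=1+o(1/r).
\label{Binf}
\end{equation}

\medskip\noindent{\it (C) The electric field and the curvature at infinity:}
By (\ref{Pi}), $\varepsilon\leq1+O(r^{-2})$ at local maxima of $\varepsilon$, and $\varepsilon\geq1-O(r^{-2})$ at local minima. Hence $\varepsilon$ converges. A limit other than $1$ would make $\Pi$, and then $r^4w$, unbounded. So $\varepsilon\to1$.

Moreover $\Pi\to0$. Otherwise $|\Pi|\geq\delta$ at arbitrarily large $r$, for some $\delta>0$. Since $\dot\Pi=O(r^2)$, the function $r^4w$ would change there by at least ${\rm const}\cdot\delta^2$, which contradicts its convergence.

From $2(1+w)Br\dot r=H+\Pi$ and (\ref{Binf}) we obtain $\dot r=1+o(1/r)$, so $N$ has the same expansion as $B$. Finally, $X/r^2\to0$ by (\ref{Xeq}), $h\to0$ by (\ref{M}), and $\ddot B\to0$ by (\ref{key}). The solution is asymptotically flat. Joining it to the interior, we obtain result (2):

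\medskip
{\it For each $p\geq4$ and all sufficiently large $\kappa Q^2/q$, there is an asymptotically flat black hole of charge $Q$ and positive mass with a regular center. Its only horizon is degenerate and is given by (\ref{crit}). The fields are analytic away from the center and the horizon, and of class $C^j$ across the horizon for all $j<k$, with $k$ given by (\ref{k}).}

\subsection{Regular solitons}
\label{sol}

Here $\lambda$ is any number larger than $\lambda_p$.

\subsubsection{The solutions near infinity}

Introduce the variables $x,\psi,u,\mu$ and the parameter $\eta$ by
\begin{equation}
x=1/r,\qquad \psi=r^4w,\qquad d\eta=r^2dr,\qquad u=\psi_\eta,\qquad N=1-(\mu-u)x .
\end{equation}
Then $\varepsilon=\lambda/\sqrt\psi$ and $\Delta=2+2w-ux$. Equations (\ref{Xeq})-(\ref{Neq}) become $x_\eta=-x^4$, $\psi_\eta=u$, and
\begin{equation}
u_\eta=3ux^3-8wx^2+\frac{x^2}{N}\left[(X+N)\Delta-U\right],\qquad (\mu-u)_\eta=(\mu-u)x^3-x^2N_\tau .
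\label{far}
\end{equation}
This system is analytic at $x=0$, since $x^2X=(1-\varepsilon-c\mu x^3)/(4p-6)+O(x^4)$. Expanding it, one finds
\begin{equation}
u_\eta=\frac{1-\varepsilon}{2p-3}+O\left(x|1-\varepsilon|+x^3\right),\qquad \mu_\eta=O\left(x|1-\varepsilon|+x^3|u|+x^4\right).
\label{far2}
\end{equation}
The points $x=u=0$, $\psi=\lambda^2$, $\mu=2GM$ are equilibria. Each has two zero eigenvalues, one positive eigenvalue and one negative eigenvalue. The stable curve lies in $x=0$ and is
\begin{equation}
u=-\sqrt{\frac{2}{2p-3}}\,\left(\sqrt\psi-\lambda\right),\qquad 0<\psi<\infty .
\label{stable}
\end{equation}

We use the center manifold theorem in the following form \cite{Fen}. Near such an equilibrium there is a locally invariant surface, of any prescribed finite smoothness, tangent to the $(x,\mu)$ plane. Through each of its points passes a stable fiber. This is a $C^1$ curve that depends continuously on the point, and whose solutions approach the orbit of that point exponentially in $\eta$.

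The linear part in $(\psi,u)$ is invertible, so invariance of the surface and (\ref{far2}) give $\psi-\lambda^2=O(x^3)$ and $u=O(x^3)$ on it. Then $\mu_\eta=O(x^4)$, and the equation for $d\mu/dx$ on the surface is regular at $x=0$. For each $M$ there is therefore an orbit with $\mu\to2GM$, which depends continuously on $M$.

Take the fiber through the point $x=1/r_0$ of this orbit. Extend it by the flow to an arc with $1/4\leq\varepsilon\leq2$. As $r_0\to\infty$, this arc converges in $C^1$ to the corresponding arc of (\ref{stable}).

All solutions that start on the arc are asymptotically flat with mass $M$. Indeed, $(\ln\sigma)_\eta=O(x|1-\varepsilon|+x^4)$ is integrable, so we can normalize $\sigma\to1$. Equation (\ref{quad}) gives ${\cal M}=\sigma[\mu+O(x)]\to2GM$. The expansion of $B$ follows from (\ref{lnB}), and the curvature decays as in subsection \ref{bh}.

\subsubsection{Continuation to the center}

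Let $M\leq0$ and let $r_0$ be large. The data on the arc lie in ${\cal G}$, and ${\cal M}<0$ by (\ref{Mdot}). On the arc $V=r^2(1-\varepsilon)-c+O(x^2)$. So $V\geq0$ requires $\psi-\lambda^2\geq{\rm const}\cdot x^2$. The arc has negative slope and passes within $O(x^3)$ of $(\psi,u)=(\lambda^2,0)$, so this implies $u<0$ and $\dot w<0$. The data are thus admissible. We examine the two ends of the arc.

\medskip\noindent{\it (i) The end $\varepsilon=2$:}
The vector field (\ref{far}) is affine in $\varepsilon$. Multiplied by $\sqrt\psi$, and written with $\sqrt\psi$ as a variable, it is smooth across $\sqrt\psi=0$. The curve (\ref{stable}) crosses $\sqrt\psi=0$ transversally. For large $r_0$ our solution does the same, while $N\simeq1$ and $\Delta\simeq2$. It is of type III.

\medskip\noindent{\it (ii) The end $\varepsilon=1/4$:}
As long as $r^2\geq0.9\,r_0^2$ and $m\leq r_0^2/4$, Eq.~(\ref{V}) gives $V\geq r_0^2/3$. Then $\dot w<0$ by (\ref{alt}), so $m$ keeps decreasing inward. Initially $J=O(r_0)$, and $\dot J\geq V$, so this stage lasts for an interval $O(1/r_0)$ of $\rho$. Since $S$ decreases inward, $\dot\Phi=O(r_0)$ throughout. Therefore $r^2>\Phi\geq r_0^2-O(1)$, and the solution leaves ${\cal G}$ during this stage, with $\dot w<0$. It is of type I.

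\medskip
By subsection \ref{shoot}, some solution on the arc has a regular center. This property is open, and the arc depends continuously on $M$. So the conclusion for $M=0$ extends to small positive $M$. We obtain result (3):

\medskip
{\it For each $p\geq4$ and each $Q$ with $\kappa Q^2/q>\lambda_p^2$, there is $M_0>0$ such that every $M<M_0$ is the mass of an asymptotically flat solution of charge $Q$, with a regular center and without horizons.}

\subsection{Summary of the results}
\label{sum}

The solutions of subsections \ref{bh} and \ref{sol} have a $C^2$ metric everywhere and bounded curvature. Their causal geodesics are complete, the black holes being extended across their horizons as in the extremal Reissner-Nordstr\"om case. Indeed, a causal geodesic with energy $e$ and affine parameter $\ell$ obeys $|d\rho/d\ell|\leq|e|$, so it cannot reach infinity at finite $\ell$. For $e\neq0$ it passes regularly through the center and the horizons, and each passage through an interior region takes the same positive interval of $\ell$. For $e=0$ it is a generator of a degenerate horizon, which is complete.

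The results are collected in Table \ref{tab}.

\begin{table}[h]
\caption{Electric solutions with a regular center.}
\label{tab}
\begin{tabular}{llll}
\hline\hline
Couplings & Regular center\quad & Regular black holes & Regular solitons\\
\hline
Not of the form (\ref{family})\quad & none & none & none\\
(\ref{family}) with $q<0$ & all $Q\neq0$ & undecided & undecided\\
(\ref{family}) with $q>0$ & all $Q\neq0$ & extremal, all large $\lambda$\quad & $\lambda>\lambda_p$, $M<M_0$\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusions}
\label{conc}

The non-minimal theory linear in the curvature does have electrically charged black holes and solitons without a curvature singularity. This settles the existence question that Ref.~\cite{BBL} answered in part. The couplings that allow a regular center are exactly those in (\ref{family}), and for all others the negative conclusion argued in \cite{Bok} is now proved. The decisive step is to give up a finite central electric field, which the Gauss law makes incompatible with bounded curvature. In the simplest model, $(q_1,q_2,q_3)=(3q,-8q,6q)$, the field behaves as $1/r^2$ both at infinity and at the center.

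Several questions remain open. Our black holes are extremal, so their mass is not a free parameter. We have not decided whether regular non-extremal ones exist, nor whether there are global regular solutions for $q<0$.

We also make no claim about stability. The regular models have equations of higher order, the coefficient $\Phi$ changes sign in the core, and solitons of negative mass occur. For couplings to the Ricci scalar, regular charged centers are known to spoil hyperbolicity under positivity assumptions \cite{Zhou}. That theorem does not cover the present models, whose perturbations need a separate study.

\begin{thebibliography}{99}
\bibitem{bl05} A. B. Balakin and J. P. S. Lemos, Class. Quantum Grav. {\bf 22}, 1867 (2005).
\bibitem{BBL} A. B. Balakin, V. V. Bochkarev and J. P. S. Lemos, Phys. Rev. D {\bf 77}, 084013 (2008), arXiv:0712.4066.
\bibitem{DH} I. T. Drummond and S. J. Hathrell, Phys. Rev. D {\bf 22}, 343 (1980).
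\bibitem{Horn} G. W. Horndeski, J. Math. Phys. {\bf 17}, 1980 (1976).
\bibitem{MHS} F. M\"uller-Hoissen and R. Sippel, Class. Quantum Grav. {\bf 5}, 1473 (1988).
\bibitem{Bardeen} J. M. Bardeen, in {\it Proceedings of GR5} (Tbilisi, 1968), p.~174.
\bibitem{BLZ10} A. B. Balakin, J. P. S. Lemos and A. E. Zayats, Phys. Rev. D {\bf 81}, 084015 (2010), arXiv:1003.4584.
\bibitem{BZ15} A. B. Balakin and A. E. Zayats, ``Nonminimal black holes with regular electric field'', arXiv:1506.05236.
\bibitem{BZ07} A. B. Balakin and A. E. Zayats, Phys. Lett. B {\bf 644}, 294 (2007).
\bibitem{BLZ16} A. B. Balakin, J. P. S. Lemos and A. E. Zayats, Phys. Rev. D {\bf 93}, 024008 (2016), arXiv:1512.02653.
\bibitem{Sert} \"O. Sert, J. Math. Phys. {\bf 57}, 032501 (2016), arXiv:1512.01172.
\bibitem{CM} P. A. Cano and \'A. Murcia, ``Resolution of Reissner-Nordstr\"om singularities by higher-derivative corrections'', arXiv:2006.15149.
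\bibitem{Bok} A. Bokuli\'c, T. Juri\'c, L. Kanai Peji\'c, F. Po\v{z}ar and I. Smoli\'c, ``Constraints on regular black holes with nonminimally coupled electromagnetic fields'', arXiv:2606.13773.
\bibitem{SWYM} J. A. Smoller, A. G. Wasserman, S.-T. Yau and J. B. McLeod, Commun. Math. Phys. {\bf 143}, 115 (1991).
\bibitem{BFM} P. Breitenlohner, P. Forg\'acs and D. Maison, Commun. Math. Phys. {\bf 163}, 141 (1994).
\bibitem{BT} M. Ba\~nados and S. Theisen, Phys. Rev. D {\bf 72}, 064019 (2005).
\bibitem{Arnold} V. I. Arnold, {\it Geometrical Methods in the Theory of Ordinary Differential Equations} (Springer, New York, 1988), Chap.~5.
\bibitem{HKS} G. T. Horowitz, M. Kolanowski and J. E. Santos, ``Almost all extremal black holes in AdS are singular'', arXiv:2210.02473.
\bibitem{Fen} N. Fenichel, J. Differential Equations {\bf 31}, 53 (1979).
\bibitem{Zhou} Y. Zhou, ``A hyperbolicity obstruction near regular charged centers'', arXiv:2611.24634.
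\end{thebibliography}

\end{document}
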